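# Columnar disorder pins the directed polymer in random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a $(1+d)$-dimensional directed polymer in the sum of two independent i.i.d. potentials: a columnar one, which does not depend on time, and a point one, which is resampled at every step. We prove that the columnar potential always prevails. In every dimension, for every bounded non-constant columnar potential, however weak, and for point disorder of any strength, a polymer of length $N$ enters a straight tube of radius $N^{o(1)}$ within $o(N)$ steps and never leaves it. The tube does not depend on the realization of the point disorder. One tube suffices with high probability, and two suffice almost surely. This persists under every transverse force in the interior of a certain convex body, outside of which the polymer is ballistic.

## 1. Introduction and results

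Our model involves a random walk $S$ and two random potentials $\xi$ and $\omega$, which we introduce first. We write $|\cdot|$ for the $\ell^1$ norm and for cardinality, and we set $B(x,r):=\{y\in\mathbb Z^d:|y-x|\le r\}$ and $B_r:=B(0,r)$.

### 1.1. The random walk

Let $d\ge1$. Under $\mathrm P$, the process $S=(S_i)_{i\ge0}$ is a random walk on $\mathbb Z^d$ started at $0$. Its step law $q$ is symmetric, and $q(y)>0$ if and only if $|y|\le1$.

### 1.2. The random potentials

Under $\mathbb P$, the families $\xi=(\xi(x))_{x\in\mathbb Z^d}$ and $\omega=(\omega(i,x))_{i\ge1,\,x\in\mathbb Z^d}$ are independent, and each is i.i.d. Our only standing assumptions are
$$\xi(0)\text{ is bounded},\qquad \mathbb E\,e^{|\omega(1,0)|}<\infty,\qquad \text{neither variable is a.s. constant}.\tag{1.1}$$
We set $M:=\operatorname{ess\,sup}\xi(0)$ and $h_0:=-\log\mathbb E\,e^{\xi(0)-M}>0$. Expectation and variance over $\omega$, with $\xi$ fixed, are denoted by $\mathbb E_\omega$ and $\mathrm{Var}_\omega$.

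### 1.3. The model

Given $N\in\mathbb N$ and a force $h\in\mathbb R^d$, the polymer measure is
$$\frac{d\mathbf P_N}{d\mathrm P}(S):=\frac1{U_N}\exp\Big(\sum_{i=1}^N\big[\xi(S_i)+\omega(i,S_i)\big]+h\cdot S_N\Big),\tag{1.2}$$
where $U_N$ is the normalization. The temperature is absorbed in the two laws.

**Remark 1.1.** For $\omega\equiv0$ this is the discrete-time parabolic Anderson model of Caravenna, Carmona and Pétrélis [5]. The asymmetric walks allowed there correspond to $h\ne0$. For $\xi\equiv0$ it is the directed polymer in random environment [7]. The latter is diffusive at weak disorder when $d\ge3$ [8]. For $d=1$ it is expected to wander on the scale $N^{2/3}$, with $\log U_N$ fluctuating on the scale $N^{1/3}$.

**Remark 1.2.** The measure (1.2) is the standard model of a flux line in a superconductor with both columnar and point defects [17, 12, 2]. The columns try to straighten the line, and the point defects make it wander. For $d\ge2$, a single weak column is predicted to lose this competition [11]. Rigorous results on a single column include [1, 3]. For random columns, a solvable model with $d=1$ and one-way jumps is analyzed in [14]. The flat piece in the flux of the exclusion process with site disorder [19] is a related effect.

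### 1.4. The main results

Localization is well studied when $\omega\equiv0$. For Pareto potentials, the endpoint concentrates on one site with high probability and on two sites almost surely [13]. In discrete time one site suffices almost surely [5]. For doubly-exponential tails, one bounded island carries the mass with high probability [4]. Bounded potentials are harder. Sznitman [20] confined Brownian motion among Poissonian obstacles to $t^{o(1)}$ islands of size $t^{o(1)}$. The work closest to ours is that of Ding and Xu [9, 10]. For hard Bernoulli obstacles in $d\ge2$, they obtained a single island of polylogarithmic radius, with high probability.

These results concern the powers of one self-adjoint operator, and they rank islands by their principal eigenvalues. Point disorder removes this structure. It also creates a mechanism that opposes localization. Over a time $t$, the logarithmic weights of two distant tubes fluctuate independently on the scale $\sqrt t$. A polymer offered many nearly equivalent tubes will therefore keep hopping among them. We are not aware of an earlier localization theorem for (1.2) with both potentials present.

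In Section 2.3 we construct a deterministic norm $\nu\ge h_0|\cdot|$ on $\mathbb R^d$. Let
$$\mathcal K:=\{h\in\mathbb R^d:\ h\cdot v\le\nu(v)\text{ for all }v\}.$$
This convex body contains $[-h_0,h_0]^d$. In particular, $h=0$ is always an interior point. Given sequences $\varepsilon_N$ and $\rho_N$, we define the tube event
$$\mathcal T_N(z):=\{|S_i-z|\le\rho_N\text{ for all }\varepsilon_NN\le i\le N\}.$$

**Theorem 1.3 (One-tube localization).** *Assume (1.1) and let $h\in\operatorname{int}\mathcal K$. There are deterministic sequences $\varepsilon_N\to0$ and $\rho_N=N^{o(1)}$, and points $z_N^{(1)}$ that are functions of $\xi$ alone, such that*
$$\mathbf P_N\big(\mathcal T_N(z_N^{(1)})\big)\to1\quad\text{in $\mathbb P$-probability},\tag{1.3}$$
$$N/\rho_N\le|z_N^{(1)}|\le\varepsilon_NN\quad\text{for all large $N$, $\mathbb P$-a.s.}\tag{1.4}$$
*If $d\ge2$, then $\rho_N\le\exp(C(\log N)^{1/d})$. Moreover, $\rho_N\le(\log N)^C$ under either of the following conditions:*

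- *(R1) there is $K_0$ such that $\delta^{K_0}\le\mathbb P(\xi(0)>M-\delta)\le\delta^{1/K_0}$ for all small $\delta>0$;*
- *(R2) $d=1$ and $\mathbb P(\xi(0)=M)>0$.*

**Theorem 1.4 (Two-tube localization).** *In the setting of Theorem 1.3, there are further points $z_N^{(2)}$, again functions of $\xi$ alone, such that*
$$\mathbf P_N\big(\mathcal T_N(z_N^{(1)})\cup\mathcal T_N(z_N^{(2)})\big)\to1\quad\mathbb P\text{-almost surely}.\tag{1.5}$$
*This is false if the second tube is omitted.*

The range of forces is optimal, up to the boundary of $\mathcal K$.

**Theorem 1.5 (Depinning).** *Assume (1.1) and let $h\notin\mathcal K$. There is $c>0$ such that $\mathbf P_N(|S_N|\ge cN)\to1$, $\mathbb P$-almost surely.*

The absence of any velocity inside $\mathcal K$ is the transverse Meissner effect of [17], for a single line. Localization also determines the fluctuation exponent generated by the point disorder. It equals $1/2$ in every dimension.

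**Corollary 1.6.** *If $h\in\operatorname{int}\mathcal K$, then $\mathrm{Var}_\omega(\log U_N)=N^{1+o(1)}$ for almost every $\xi$.*

**Remark 1.7.** We do not treat $h\in\partial\mathcal K$. We expect a polylogarithmic radius also for Bernoulli $\xi$ in $d\ge2$, but there we only prove the bound $\exp(C(\log N)^{1/d})$. Pinning is caused by rare regions, so for weak $\xi$ it may set in only at very large $N$.

### 1.5. The method

We replace eigenvalues by Lyapunov exponents of products of random transfer matrices. To exclude hopping, we must show that only $N^{o(1)}$ tubes have a nearly maximal exponent, although the law of these exponents is unknown. We do so by an induction over scales. If good tubes are sparse on one scale, then on the next scale the polymer occupies few sites, and raising $\xi$ at a single site improves its exponent noticeably. Hence nearly maximal tubes cannot be much more frequent than maximal ones.

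Three ideas come from [9, 10]: selecting candidates by a quantile, bounding the travel time by erasing loops, and breaking ties through the random positions of the candidates. For the last of these, [10] uses a quantitative shape theorem. We use instead the porosity of metric spheres, in the spirit of the annular decay estimate of [6]. The description of $\mathcal K$ by a dual norm follows the static theory [20, 22].

### 1.6. Organization of the paper

- Section 2 introduces the growth rates and the norm $\nu$.
- Section 3 contains the estimates on the columnar environment.
- Section 4 confines the polymer near the almost maximizers of an explicit functional.
- Section 5 proves Theorems 1.3 and 1.4 and Corollary 1.6.
- Section 6 proves Theorem 1.5.
- The appendices contain the more routine proofs.

Adding constants to the potentials does not change $\mathbf P_N$. **From now on $M=0$ and $\mathbb E\,\omega(1,0)=0$.** The constants $c,C>0$ may depend on $d$, $q$ and the two laws, and from Section 3.2 onwards also on $h$.

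## 2. Growth rates

### 2.1. Definitions and basic estimates

A *path* is a sequence in $\mathbb Z^d$ with steps of length at most $1$. For $D\subset\mathbb Z^d$ and $V:D\to\mathbb R$, let
$$Z^{D,V}_{s,t}(x,y):=\sum_\gamma\prod_{i=s+1}^tq(\gamma_i-\gamma_{i-1})\,e^{\frac12V(\gamma_{i-1})+\frac12V(\gamma_i)+\omega(i,\gamma_i)},$$
where the sum runs over paths in $D$ with $\gamma_s=x$ and $\gamma_t=y$. We call the summand the *weight* of $\gamma$. Set
$$m_t^{D,V}(x,y):=\mathbb E_\omega\log Z_{0,t}^{D,V}(x,y)\in[-\infty,\infty).$$
For finite $D$, define the *growth rate* and its supremum
$$\lambda(D,V):=\sup_{t\ge1,\,x\in D}\frac{m_t^{D,V}(x,x)}t,\qquad F:=\sup_{D\text{ finite}}\lambda(D,0).$$
By Jensen's inequality $F<\infty$. We omit $D$ when $D=\mathbb Z^d$, and $V$ when $V=\xi$. The contribution of a path to $U_N$ is its weight times $e^{h\cdot S_N}$, up to a factor bounded above and below.

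The next three lemmas are proved in Appendix A. The two estimates in the first are standard, cf. [7, 15] and [18].

**Lemma 2.1.** *Let $X=\log\sum_\gamma c_\gamma\exp\big(\sum_{i=1}^t\omega(i,\gamma_i)\big)$, a finite non-empty sum with deterministic $c_\gamma>0$. Let $\mu$ be the associated Gibbs measure. With constants depending only on the law of $\omega$,*
$$\mathbb E_\omega e^{b(X-\mathbb E_\omega X)}\le e^{Cb^2t}\quad(|b|\le1),\qquad \mathrm{Cov}(X,\omega(i,x))\ge c\,\mathbb E_\omega\mu(\gamma_i=x).\tag{2.1}$$

Taking $b=\pm t^{-1/2}$ we obtain, for variables $X,X_1,\dots,X_k$ of this form,
$$\mathbb P\big(|X-\mathbb E_\omega X|\ge v\sqrt t\big)\le Ce^{-v},\qquad \mathbb E_\omega\log\sum_{i\le k}e^{X_i}\le\max_i\mathbb E_\omega X_i+C\sqrt t\log(2k).\tag{2.2}$$

**Lemma 2.2.** *Fix a finite $D$ and any $V$, and drop both from the notation.*

1. *We have $m_{s+t}(x,z)\ge m_s(x,y)+m_t(y,z)$ and $m_t(x,y)=m_t(y,x)\le t\lambda$.*
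2. *With $\bar Z_t:=\sum_{x,y}Z_{0,t}(x,y)$, we have $\lambda=\lim_t\frac1t\mathbb E_\omega\log\bar Z_t=\inf_t\frac1t\mathbb E_\omega\log\bar Z_t$.*
3. *Let $V=\xi$ or $V=0$. Suppose that any two points of $D$ are joined within $D$ by a path of at most $s$ steps, where $s\ge1$. Then $m_t(x,y)\ge t\lambda-Cs$ whenever $t\ge2s$ or $x=y$.*

By (2), the map $V\mapsto\lambda(D,V)$ is convex and increasing, and it commutes with the addition of constants. So there is a probability vector $\pi$ on $D$, a subgradient, such that
$$\lambda(D,V+f)\ge\lambda(D,V)+\sum_{x\in D}\pi(x)f(x)\quad\text{for all }f.\tag{2.3}$$
It plays the role of the occupation measure of the polymer. Note also that $\lambda(D)\le F$ and $m_t(x,y)\le tF$, because $\xi\le0$. Keeping a single path gives $m_t(x,y)\ge-Ct$ for $|x-y|\le t$.

An *$r$-skeleton* is a sequence $x_0,\dots,x_k$ with $|x_i-x_{i-1}|\le r$. The pairs $(x_{i-1},x_i)$ are its *blocks*, $kr$ is its *duration*, and $\sum_im_r^{D,V}(x_{i-1},x_i)$ is its *value*. The $r$-skeleton of a path $\gamma$ is $(\gamma_{ir})_i$.

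**Lemma 2.3.** *The following hold for all large $r$, uniformly in $D$, $V$ and $k\ge1$.*

1. *The quantity $m^{D,V}_{kr}(x,y)$ exceeds the largest value of an $r$-skeleton from $x$ to $y$ with $k$ blocks by at most $kr^{3/5}$.*
2. *For finite $D$,*
$$\lambda(D,V)-r^{-2/5}\le\max_{x,y}\frac{m_r^{D,V}(x,y)}r\le\max_{x\in D}\lambda(D\cap B(x,r),V).\tag{2.4}$$
3. *There are at most $\exp(\frac12kr^{3/5})$ $r$-skeletons with $k$ blocks that start at $0$. With $\omega$-probability at least $1-e^{-k}$, for each of them the paths with that skeleton have total weight at most $\exp(\text{value}+\frac12kr^{3/5})$.*

### 2.2. Two strict inequalities

The first inequality is entropic. It says that the polymer cannot avoid a set that is always nearby.

**Lemma 2.4.** *Let $D$ be a ball and $A\subset D$. Suppose that each point of $D$ is within distance $\rho\in\mathbb N$ of $A$. Then $\lambda(D,\xi)\ge\lambda(D,\xi-\mathbf 1_A)+e^{-C\rho}$.*

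*Proof.* Put $s=2\rho$ and $\lambda'=\lambda(D,\xi-\mathbf 1_A)$. Let $G_i$ and $G_i'$ be the matrices $Z_{(i-1)s,is}$ on $D$ for the potentials $\xi$ and $\xi-\mathbf 1_A$. For each $x\in D$, fix a loop of $s$ steps in $D$, based at $x$, that meets $A$. Lowering the potential reduces its weight by a factor of at least $e$. Hence, entrywise,
$$G_i\ge G_i'+\operatorname{diag}(e^{\eta_i(x)}),\qquad\mathbb E_\omega\eta_i(x)\ge-Cs,$$
where the pairs $(G_i',\eta_i)$ are i.i.d.

Expanding the product of $k$ such matrices gives $\bar Z_{ks}\ge\sum_{I\subset\{1,\dots,k\}}Y_I$. Here $Y_I$ is the sum of the entries of the product that has its diagonal factors at the positions in $I$. The variable $\log Y_I$ is convex and increasing in $(\eta_i)_{i\in I}$, and these vectors are independent of the other factors. So Jensen's inequality and Lemma 2.2(2) give
$$\mathbb E_\omega\log Y_I\ge-Cs|I|+(k-|I|)s\lambda'.$$
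A second application of Jensen's inequality yields
$$\mathbb E_\omega\log\bar Z_{ks}\ge\log\sum_Ie^{\mathbb E_\omega\log Y_I}\ge k\log\big(e^{s\lambda'}+e^{-Cs}\big).$$
Divide by $ks$, let $k\to\infty$, and use $\lambda'\le F$. ∎

The second inequality exploits the point disorder.

**Lemma 2.5.** *Let $P$ be a connected set of $s$ sites, and let $P^+:=P\cup(P+e_1)$. Then $\lambda(P^+,0)\ge\lambda(P,0)+cs^{-14}$.*

*Proof.* Fix $x\in P$. The variables $X=\log Z_{1,t+1}^{P,0}(x,x)$ and $X'=\log Z_{1,t+1}^{P+e_1,0}(x+e_1,x+e_1)$ have the same law. Adding one step at each end and using Lemma 2.2,
$$(t+2)\lambda(P^+,0)\ge\mathbb E\max(X,X')-C\ge t\lambda(P,0)-Cs+\tfrac12\mathbb E|X-X'|.\tag{2.5}$$
Let $g(y)=\sum_{i=2}^{t+1}\mathrm{Cov}(X,\omega(i,y))$. This function vanishes outside $P$, and $\sum_yg(y)\ge ct$ by (2.1). Moving from a maximum of $g$ in the direction $-e_1$, we leave $P$ within $s$ steps. So there is $y$ with
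$$\mathrm{Cov}\Big(X-X',\sum_{i=2}^{t+1}\omega(i,y)\Big)=g(y)-g(y-e_1)\ge ct/s^2.$$
Thus $\|X-X'\|_2\ge c\sqrt t/s^2$, while $\|X-X'\|_4\le C\sqrt t$ by (2.2). Hölder's inequality gives $\mathbb E|X-X'|\ge c\sqrt t/s^6$. If $t=C's^{14}$ with $C'$ a large integer, the right side of (2.5) is at least $(t+2)\lambda(P,0)+1$. ∎

### 2.3. The norm $\nu$

Define
$$g_s(x,y):=\min_{0\le u\le s}\big(uF-m_u(x,y)\big),\qquad g:=\lim_{s\to\infty}g_s.$$
The function $g$ is symmetric and subadditive, and $0\le g(x,y)\le C|x-y|$. Hence
$$\nu(v):=\lim_k\frac{\mathbb E\,g(0,kv)}k=\inf_k\frac{\mathbb E\,g(0,kv)}k,\qquad v\in\mathbb Z^d,\tag{2.6}$$
extends to a seminorm on $\mathbb R^d$.

**Lemma 2.6.** *We have $\nu(v)\ge h_0|v|$.*

*Proof.* A path from $0$ to $y$ collects the full potential at no fewer than $|y|-1$ distinct sites. By Jensen's inequality,
$$\mathbb E\,e^{m_u(0,y)-m_u^{\mathbb Z^d,0}(0,y)}\le\mathbb E\big[Z_{0,u}(0,y)/Z_{0,u}^{\mathbb Z^d,0}(0,y)\big]\le e^{-h_0(|y|-1)}.$$
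Since $m_u^{\mathbb Z^d,0}\le uF$, for $\eta>0$ and $s\ge|v|\ge1$ we get
$$\mathbb P\big(g_{ks}(0,kv)\le(h_0-\eta)k|v|\big)\le Cks\,e^{-\eta k|v|}.$$
Now $g_{ks}(0,kv)\le\sum_{i\le k}g_s((i-1)v,iv)$, and the summands are bounded, stationary and finitely dependent. The law of large numbers gives $\mathbb E\,g_s(0,v)\ge h_0|v|$. Let $s\to\infty$ and apply (2.6). ∎

## 3. Asymptotic estimates for the environment

### 3.1. Nearly maximal tubes are rare

Set $K:=3d+7$, $Q:=Kd(d+2)+2$ and $\beta(\delta):=\mathbb P(\xi(0)>-\delta)$. For a large integer $r$, write $r':=r^K$ and choose $\delta=\delta(r)$ as follows.

- *Case I: (R1) or (R2) holds.* Take $\delta=r^{-1/240}$.
- *Case II: neither holds and $d\ge2$.* Take a constant $\delta>0$ with $\beta(2\delta)<1$.
- *Case III: neither holds and $d=1$*, so that $\xi(0)$ has no atom at $0$. Let $\delta\to0$ so slowly that $\delta\ge r^{-1/240}$ and $\beta(\delta)\ge1/r$.

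In every case $\delta\ge r^{-1/240}$ and $\beta(\delta)\ge r^{-C}$. Let $A:=\{x\in B_{r'}:\xi(x)\le-2\delta\}$. We say that $B_{r'}$ is *shielded* if
$$\lambda(B_{r'},\xi-r^{1/40}\mathbf 1_A)>\lambda(B_{r'})-r^{-1/40}.$$
If $B_{r'}$ is not shielded, then by (2.3) every subgradient at $\xi$ satisfies
$$\pi(A)\ge r^{-1/20}.\tag{3.1}$$

**Lemma 3.1.** *There is a function $L(r)\le r$ with $L(r)/\log r\to\infty$ such that the following holds for large $r$. If $a\in[F-1,F]$ and $\mathbb P(\lambda(B_{r'})>a)\le p$, then*
$$\mathbb P\big(B_{r'}\text{ is shielded},\ \lambda(B_{r'})\ge a-r'^{-1/3}\big)\le e^{-L(r)}+C|B_{r'}|\,p.\tag{3.2}$$
*One can take $L(r)=r^c$ in Case I, and $L(r)=c(\log r)^d$ in Case II.*

*Proof.* *Cases II and III.* Let $\rho=\lfloor c\log r\rfloor$ with $c$ small. By Lemma 2.4, a shielded ball contains a point at distance more than $\rho$ from $A$. This has probability at most $|B_{r'}|\beta(2\delta)^{c\rho^d}$. That is the required bound in Case II. It is also enough in Case III, where $\beta(2\delta)\to0$.

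*Case I.* Put $V=\xi-r^{1/40}\mathbf 1_A$ and $u=\lfloor r^{1/80}\rfloor$. A path in $B_{r'}$ either stays in one connected component $P$ of $B_{r'}\setminus A$, or pays a factor $\exp(-\frac12r^{1/40})$. By (2.2),
$$m_u^{B_{r'},V}(x,y)\le\max\Big\{u\max_P\lambda(P,0),\ uF-\tfrac12r^{1/40}\Big\}+C\sqrt u.$$
In view of (2.4), on the event in (3.2) some component satisfies $\lambda(P,0)\ge a-\delta$.

Let $P_0$ be a smallest connected subset of $\mathbb Z^d$ with $\lambda(P_0,0)\ge a-\delta$, and let $s=|P_0|$. On the event in (3.2), the set $B_{r'}\setminus A$ contains a connected set of exactly $s$ sites. So the probability of this event is at most
$$|B_{r'}|\,\big(C_d\,\beta(2\delta)\big)^s,\tag{3.3}$$
where $C_d$ is the constant in the count of lattice animals, equal to $1$ when $d=1$. For large $r$ we have $C_d\beta(2\delta)\le1-c$.

Let $\delta'=r^{-c'}$, with $c'>0$ so small that $\delta'\ge2\delta$ and, under (R1), $\beta(\delta')^2\ge C_d\beta(2\delta)$. If $s>r^{c'/15}$, then (3.3) is at most $\exp(-r^{c'/16})$.

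If $s\le r^{c'/15}$, Lemma 2.5 gives $\lambda(P_0^+,0)>a+\delta'$, and a translate of $P_0^+$ fits inside $B_{r'}$. When $\xi>-\delta'$ on this translate, we have $\lambda(B_{r'})>a$. Hence $\beta(\delta')^{|P_0^+|}\le p$. Under (R1) use $|P_0^+|\le2s$. Under (R2) use $|P_0^+|=s+1$ and $\beta(\delta')\ge c$. In both cases (3.3) is at most $C|B_{r'}|p$. ∎

Fix a large integer $r_0$ and let $r_{j+1}:=r_j^K$. Throughout Sections 3–5, $n$ is a large power of $2$, and we treat all $N\in[n,2n)$ together. Let $J$ be the first index with $L(r_{J-1})\ge d\log n$, and set $R:=r_J$. Then
$$(\log n)^{10}\le R=n^{o(1)}.\tag{3.4}$$
Moreover, $R\le(\log n)^C$ in Case I, and $R\le\exp(C(\log n)^{1/d})$ in Case II. Define
$$p:=R^{3d}n^{-d},\qquad a:=\sup\{b:\mathbb P(\lambda(B_R)\ge b)\ge p\},\qquad\underline a:=a-\tfrac12R^{-1/3}.$$
Thus $\mathbb P(\lambda(B_R)>a)\le p\le\mathbb P(\lambda(B_R)\ge a)$. Any fixed ball has positive probability of carrying a potential arbitrarily close to $0$. Therefore
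$$a\le F\quad\text{and}\quad a\to F\text{ as }n\to\infty.\tag{3.5}$$

For $1\le j\le J$, we call $x$ a *$j$-trap* if $\lambda(B(x,r_j))\ge a-r_j^{-1/3}$. Let $u_j$ be the probability of this event.

**Proposition 3.2.** *For large $n$, we have $u_j\le r_j^{-Q}$ for all $1\le j\le J$, and $u_J\le R^Cn^{-d}$.*

*Proof.* We show by induction that
$$u_j\le2e^{-L(r_{j-1})}+r_j^Cp,\tag{3.6}$$
with $C$ independent of $j$. For $r_0$ and $n$ large, this implies both claims. Write $r=r_{j-1}$, $r'=r_j$ and $D=B_{r'}$. By monotonicity $\mathbb P(\lambda(D)>a)\le p$, so Lemma 3.1 applies. It remains to consider the event that $0$ is a $j$-trap and $D$ is not shielded. Let $\pi$ be a subgradient at $\xi$.

*The case $j=1$.* By (2.3) and (3.1),
$$F\ge\lambda(D,\xi+2\delta\mathbf 1_A)\ge\lambda(D)+r^{-1/10}.$$
By (3.5), the event is empty for large $n$.

*The case $j\ge2$.* The probability that $D$ contains $r$ points that are $(j-1)$-traps, at mutual distances greater than $2r$, is at most $(|D|r^{-Q})^r\le e^{-r}\le e^{-L(r)}$. Discard this event. Then the set $W$ of points of $D$ within distance $r$ of a $(j-1)$-trap in $D$ has at most $Cr^{d+1}$ elements.

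We claim that $\pi$ is concentrated on $W$. Let $V=\xi+\frac12r^{-1/3}\mathbf 1_{D\setminus W}$. If $x\in D$ is a $(j-1)$-trap, then $V=\xi$ on $D\cap B(x,r)$. If it is not, then
$$\lambda(D\cap B(x,r),V)\le a-\tfrac12r^{-1/3}\le\lambda(D).$$
So (2.4) gives $\lambda(D,V)\le\lambda(D)+r^{-2/5}$, and then (2.3) gives $\pi(D\setminus W)\le2r^{-1/15}$.

Comparing with (3.1), we find $z\in A\cap W$ with $\pi(z)\ge cr^{-d-1-1/20}$. Replace $\xi(z)$ by any value above $-\delta$. By (2.3), this raises $\lambda(D)$ by at least
$$\delta\pi(z)\ge r^{-d-2}>r'^{-1/3},$$
and hence above $a$. Let $\xi^z$ denote $\xi$ with its value at $z$ resampled. The remaining event therefore has probability at most
$$\beta(\delta)^{-1}\sum_{z\in D}\mathbb P\big(\lambda(D,\xi^z)>a\big)\le r^C|D|\,p.$$
This proves (3.6). ∎

### 3.2. Typical environments

Until the end of Section 5, we fix $h\in\operatorname{int}\mathcal K$ and $\varepsilon\in(0,\frac15)$ such that
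$$h\cdot v\le(1-5\varepsilon)\nu(v)\quad\text{for all }v.\tag{3.7}$$
Choose $j_0\ge2$ with $\prod_{j\ge j_0}(1+8r_j^{-1/15})^{-1}\ge1-\varepsilon$. Put $\bar r:=r_{j_0}$, and choose $C_*\ge2$ with $8\bar r\nu\le C_*|\cdot|$. For $|x-y|\ge\bar r$, let $X(x,y)$ be the minimum of
$$\sum_i\big(\bar rF-m_{\bar r}(x_{i-1},x_i)\big)$$
over self-avoiding $\bar r$-skeletons from $x$ to $y$ of duration at most $C_*|x-y|$.

Let $\mathcal Z$ be the set of $J$-traps in $B_{4n}$, and let $\mathcal D:=B_{4n}\setminus\mathcal Z$. The following lemma is proved in Appendix B.

**Lemma 3.3.** *There are constants $C_1,C_2$ such that, with $\sigma:=nR^{-C_2}$, the following holds for large $n$. Properties (G1)–(G3) hold with probability at least $1-e^{-cR}$. Properties (G4) and (G5) hold with probability at least $1-C/R$.*

- *(G1) $|\mathcal Z|\le R^{C_1}$.*
- *(G2) Let $1\le j<J$. In any sequence of $k$ distinct points of $B_{4n}$ with steps at most $r_{j+1}$, at most $k/r_j+R^{d+2}$ points lie within distance $r_{j+1}$ of a $j$-trap.*
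- *(G3) $X(x,y)\ge(1-\varepsilon)\nu(y-x)$ for all $x,y\in B_{4n}$ with $|x-y|\ge R$.*
- *(G4) $\mathcal Z\cap B_\sigma=\emptyset$, and no two points of $\mathcal Z$ are at a distance in $(2R,\sigma]$.*
- *(G5) There is $x\in B_{n/R}$ with $\lambda(B(x,R))\ge a$.*

By (3.4) and the Borel–Cantelli lemma, almost surely all five properties hold for all large dyadic $n$.

### 3.3. The cost of travel

**Proposition 3.4.** *There is $c_0>0$ such that, under (G2) and (G3) and for large $n$,*
$$m_u^{\mathcal D}(x,y)+h\cdot(y-x)\le u\big(\underline a-c_0R^{-1/3}\big)-c_0|y-x|+R^{d+4}\tag{3.8}$$
*for all $u\ge0$ and $x,y\in\mathcal D$.*

*Proof.* Suppose first that $|x-y|\ge4R^{d+3}$. For $1\le j\le J$, let $\Delta_j$ be the infimum of
$$\sum_i\big(r_j\underline a-m^{\mathcal D}_{r_j}(x_{i-1},x_i)\big)$$
over $r_j$-skeletons in $\mathcal D$ from $x$ to $y$. We may assume that $x$ and $y$ are connected in $\mathcal D$. Every summand is positive, because $\mathcal D$ contains no $J$-trap. So the infimum is attained by a self-avoiding skeleton.

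Let $T_{j+1}$ be the duration of such a minimizer for $\Delta_{j+1}$. By (G2), at least half of its blocks start at distance more than $r_{j+1}$ from all $j$-traps. By (2.4) on the scale $r_j$, each of these blocks contributes at least
$$r_{j+1}\big(\underline a-a+r_j^{-1/3}-r_j^{-2/5}\big)\ge\tfrac14r_{j+1}r_j^{-1/3}.$$
Consequently
$$T_{j+1}\le8r_j^{1/3}\Delta_{j+1}.\tag{3.9}$$
Refining each block by Lemma 2.3(1), we get
$$\Delta_j\le\Delta_{j+1}+T_{j+1}r_j^{-2/5}\le(1+8r_j^{-1/15})\Delta_{j+1}.$$
Therefore $\Delta_J\ge(1-\varepsilon)\Delta_{j_0}$.

If $\Delta_{j_0}\le\nu(y-x)$, then (3.9) gives $T_{j_0}\le C_*|x-y|$, so that
$$X(x,y)\le\Delta_{j_0}+(F-\underline a)\,C_*|x-y|.$$
By (G3) and (3.5), we have $\Delta_{j_0}\ge(1-2\varepsilon)\nu(y-x)$ in all cases. Hence $\Delta_J\ge(1-3\varepsilon)\nu(y-x)$.

Now append fewer than $R$ lazy steps to make $u$ a multiple of $R$, and apply Lemma 2.3(1). This gives
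$$m_u^{\mathcal D}(x,y)\le u(\underline a+R^{-2/5})-(1-3\varepsilon)\nu(y-x)+CR^{d+3}.\tag{3.10}$$
Also, (2.4) gives, for all $x,y\in\mathcal D$,
$$m_u^{\mathcal D}(x,y)\le u\lambda(\mathcal D)\le u\big(\underline a-\tfrac12R^{-1/3}+R^{-2/5}\big).\tag{3.11}$$
In particular (3.10) remains true when $|x-y|<4R^{d+3}$. Average (3.10) and (3.11) with weights $1-\varepsilon$ and $\varepsilon$, and use (3.7) and Lemma 2.6. ∎

Our coarsest time scale, and the associated precision, are
$$\ell:=R\lfloor n^{1/(10d)}/R\rfloor,\qquad w:=n\ell^{-2/5}.$$
Every $r_j$ with $j\le J$ divides $\ell$. Moreover $\ell^{d+1}\le n^{1/5}$ and $n^{24/25}\le w\le n^{-c}\sigma$. For an $\ell$-skeleton $\mathbf x=(x_0,\dots,x_k)$ and $\lambda\in[\underline a,F]$, set
$$\operatorname{cost}_\lambda(\mathbf x):=\sum_{i=1}^k\big(\ell\lambda-m_\ell(x_{i-1},x_i)\big)_+-h\cdot(x_k-x_0).$$
Each term of the sum lies in $[0,C\ell]$.

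**Corollary 3.5.** *Under (G1)–(G3) and for large $n$, every $\ell$-skeleton in $B_{2n}$ satisfies*
$$\operatorname{cost}_\lambda(\mathbf x)\ge c_0|x_k-x_0|-w.\tag{3.12}$$

*Proof.* Erasing loops does not increase the cost, so assume that $\mathbf x$ is self-avoiding. At most $|\mathcal Z||B_\ell|\le n^{1/9}$ of its blocks start within distance $\ell$ of $\mathcal Z$. On the other blocks $m_\ell=m_\ell^{\mathcal D}$. Apply superadditivity and (3.8) to each maximal run of these other blocks. The total error is at most $Cn^{1/9}(\ell+R^{d+4})\le w$. ∎

## 4. Localization near the optimal sites

### 4.1. Prelude

Let $\mathcal Z^*$ be a maximal subset of $\mathcal Z$ with mutual distances greater than $2R$, selected by a fixed rule. Under (G4), its points are more than $\sigma$ apart. Define
$$\lambda_z:=\lambda(B(z,3\ell)),\qquad\Gamma_\lambda(z):=\min_{\mathbf x}\operatorname{cost}_\lambda(\mathbf x).$$
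The minimum is over $\ell$-skeletons from $0$ to $z$ of duration at most $n/2$, with $\min\emptyset=\infty$. A *candidate* is a point $z\in\mathcal Z^*$ with $\lambda_z\ge\underline a$. For candidates we put
$$\Psi_N(z):=N\lambda_z-\Gamma_{\lambda_z}(z).\tag{4.1}$$
This is the analogue of the modified field of [5]. It is a function of $\xi$ alone, and it is affine in $N\in[n,2n)$.

We let $z_N^{(1)}$ and $z_N^{(2)}$ be the candidates with the two largest values of $\Psi_N$. Ties are broken by a fixed rule, and a missing candidate is replaced by $0$. Finally, set
$$\mathcal O_N:=\{\text{candidates }z:\ \Psi_N(z)\ge\Psi_N(z_N^{(1)})-6w\},\qquad\rho_N:=R^{C_2+d+6}.$$

**Proposition 4.1.** *There is a deterministic sequence $\varepsilon_N\to0$ such that, almost surely, (1.4) holds and $\mathbf P_N\big(\bigcup_{z\in\mathcal O_N}\mathcal T_N(z)\big)\to1$.*

The proof occupies the rest of this section. We assume (G1)–(G5) and take $n$ large. Every $o(n)$ below is deterministic.

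By (G5), some candidate has $\lambda_z\ge a$ and $|z|\le2n/R$. Together with (3.12), this gives
$$Na-Cn/R\le\Psi_N(z_N^{(1)})\le NF-c_0|z_N^{(1)}|+w.$$
Thus $|z_N^{(1)}|=o(n)$ by (3.5), while $|z_N^{(1)}|>\sigma$ by (G4). This proves (1.4).

Let $t:=\ell\lfloor N/\ell\rfloor$ and $\Phi:=\max_y(m_t(0,y)+h\cdot y)$. We will often use the following consequence of Lemma 2.2.

$(*)$ *If a skeleton of duration $T\le t$ and value $v$ leads from $0$ to a point $y\in B(z,3\ell)$, then*
$$\Phi\ge v+(t-T)\lambda_z+h\cdot y-C\ell.$$

In particular,
$$\Phi\ge\Psi_N(z_N^{(1)})-C\ell\ge ta-Cn/R.\tag{4.2}$$

Call a path $S$ *efficient* if, for each $r\in\{r_1,\dots,r_J,\ell\}$,
$$(\text{value of the $r$-skeleton of $S$ on }[0,t])+h\cdot S_t\ge\Phi-2tr^{-2/5}.\tag{4.3}$$
Almost surely, the following three facts hold for all large $N$.

- The inefficient paths contribute at most $C(J+1)e^{\Phi-w/2}$ to $U_t$, by Lemma 2.3(3).
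- We have $U_t\ge e^{\Phi-n^{2/3}}$, by (2.2).
- The last $N-t$ steps change any contribution by a factor between $e^{-C\ell\log n}$ and $e^{C\ell\log n}$, since $|\omega|\le C\log n$ on $[1,2n]\times B_{2n}$.

Therefore, almost surely for large $N$,
$$\mathbf P_N(S\text{ is not efficient})\le e^{-w/4}.\tag{4.4}$$
Steps 1–3 below are deterministic statements about a fixed efficient path $S$.

### 4.2. Step 1: the target

Say that $S$ *approaches* $z\in\mathcal Z^*$ if $S_i\in B(z,2\ell)$ for some multiple $i\le t$ of $\ell$. Let $\lambda$ be the maximum of $\underline a$ and of all $\lambda_z$ with $z$ approached. The *deficit* of a block $(x,y)$ of the $r$-skeleton of $S$ is $r\lambda-m_r(x,y)$.

All deficits are non-negative. Indeed, a block has value at most $r\underline a$ if $r\le R$ and $x\notin\mathcal Z$. By (2.4), the same holds if $r=\ell$ and $B(x,\ell)\cap\mathcal Z=\emptyset$. In the remaining cases, $B(x,r)\subset B(z,3\ell)$ for some approached $z$.

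Combining (3.12), (4.2) and (4.3) for $r=\ell$, we get
$$c_0|S_t|\le t(\lambda-a)+Cn/R.$$
This shows that $|S_t|=o(n)$ and that $\lambda>\underline a$. So $\lambda=\lambda_z$ for some approached candidate $z$, which we now fix. Let $T$ be the first multiple of $\ell$ with $S_T\in B(z,2\ell)$.

On each scale $r$, erase the loops of the $r$-skeleton of $S$ on $[0,T]$. This divides its blocks into *kept* and *erased* ones. Let $E_r$ be the total deficit of the erased blocks and of the blocks in $[T,t]$. Apply $(*)$ to the kept blocks and compare with (4.3). The result is
$$E_r-h\cdot(S_t-S_T)\le2tr^{-2/5}+C\ell.$$
Take $r=\ell$, split $[T,t]$ at any multiple of $\ell$, and apply (3.12) to both parts. We obtain
$$|S_i-z|\le Cw\quad\text{for all }T\le i\le N.\tag{4.5}$$
Hence, on every scale,
$$E_r\le Cnr^{-2/5}.\tag{4.6}$$

### 4.3. Step 2: the travel time is $o(n)$

Let $\tau_j$ be the total duration of the $r_j$-blocks in $[0,T]$ that start at a $j$-trap. We bound $\tau_J$ first.

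Suppose that $S$ approaches $z'\ne z$ at time $T'$. Then $T'<T$ by (4.5) and (G4). Apply $(*)$ at $z'$ to the $\ell$-skeleton on $[0,T']$, and compare with (4.3), using (3.12) on $[T',t]$. This gives
$$(t-T')(\lambda-\lambda_{z'})\ge c_0|S_t-S_{T'}|-Cw\ge c\sigma.$$
So each $\ell$-block starting in $B(z',2\ell)$ has deficit at least $c\ell R^{-C_2}$. Summing over all such $z'$, the erased blocks of this kind last at most $CwR^{C_2}$ in total, by (4.6). The kept ones have distinct starting points, so they last at most $\ell|\mathcal Z||B_{2\ell}|$. Every block counted in $\tau_J$ lies within one of these $\ell$-blocks. Hence $\tau_J=o(n)$.

Now let $j<J$. A block counted in $\tau_j$ lies in an $r_{j+1}$-block that starts within distance $r_{j+1}$ of a $j$-trap. There are three kinds of such $r_{j+1}$-blocks.

- Those that start at a $(j+1)$-trap last at most $\tau_{j+1}$ in total.
- The other erased ones have deficit at least $\frac12r_{j+1}^{2/3}$ each. By (4.6), they last at most $Cnr_{j+1}^{-1/15}$.
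- The kept ones last at most $2n/r_j+R^{d+3}$, by (G2).

Thus $\tau_j\le\tau_{j+1}+Cnr_j^{-1/15}$, and summation gives
$$\tau_j\le o(n)+Cnr_j^{-1/15}.$$

Every $r_j$-block has value at most $r_jF$. If it does not start at a $j$-trap, its value is at most $r_j(F-r_j^{-1/3})$. So (4.2) and (4.3) yield
$$(T-\tau_j)\,r_j^{-1/3}\le t(F-a)+h\cdot S_t+Cn/R+2tr_j^{-2/5}.$$
The first three terms on the right are $o(n)$. For each fixed $j$ we conclude that $T\le Cnr_j^{-1/15}+o(n)$, with $C$ independent of $j$. Since $j$ is arbitrary, $T=o(n)$.

### 4.4. Step 3: the target is almost optimal

Extend the $\ell$-skeleton of $S$ on $[0,T]$ by two blocks, so that it ends at $z$. By Step 2, it is admissible in the definition of $\Gamma_\lambda(z)$. By (3.12), the skeleton on $[T,t]$ has cost at least $-w$. So (4.3) implies
$$\Psi_N(z)\ge\Phi-5w-C\ell.$$
By (4.2), it follows that $z\in\mathcal O_N$.

An $R$-block that starts outside $\mathcal Z$ has deficit at least $\frac12R^{2/3}$. By (4.6), the path visits $\mathcal Z$ at some time $T^*\in[T,T+CnR^{-1/15}]$. By (4.5) and (G4), we have $S_{T^*}\in B(z,2R)$. We choose $\varepsilon_N\to0$ so that always $T^*\le\varepsilon_NN$, and so that (1.4) holds.

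### 4.5. Step 4: excursions are short

Fix a candidate $z\in B_{n/2}$ and let $B^*:=B(z,3R)$. By (2.4), there is $x\in B(z,3\ell)$ with $\lambda(B(x,R))\ge\underline a-R^{-2/5}$. This point lies in $\mathcal Z$, so $|x-z|\le2R$ by (G4). Hence
$$\lambda(B^*)\ge\underline a-R^{-2/5}.$$

Let $s<s'\le N$ with $u:=s'-s\ge R^{d+5}$. By (2.2), (3.4) and the Borel–Cantelli lemma, almost surely for large $n$, every finite variable $\log Z^{\mathcal D}_{s,s'}(x,y)$ or $\log Z^{B^*}_{s,s'}(x,y)$ is within $\sqrt{uR}$ of its $\omega$-mean. This holds simultaneously for all $z,s,s',x,y$. Then (3.8) and Lemma 2.2(3) give
$$Z^{\mathcal D}_{s,s'}(x,y)\,e^{h\cdot y}\le e^{-R}\,Z^{B^*}_{s,s'}(x,y')\,e^{h\cdot y'}\tag{4.7}$$
for all $x\in B^*\cap\mathcal D$, $y\in\mathcal D$ and $y'\in B^*$.

Consider the event that $S_s\in B^*$, that $S$ stays in $\mathcal D$ during $[s,s']$, and that either $S_{s'}\in B^*$ or $s'=N$. In the first case, condition on $(S_s,S_{s'})$ and use (4.7) with $y'=y$. In the second, condition on $S_s$, use $y'=x$, and sum over $y$. After a union bound over $z,s,s'$, these events have total $\mathbf P_N$-probability at most $n^Ce^{-R}$, which tends to $0$.

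Finally, suppose that an efficient path with target $z$ leaves $B(z,3R+R^{d+5})$ after time $T^*$. By (4.5) and (G4), the corresponding excursion from $B^*$ lies in $\mathcal D$, including its endpoints. It lasts at least $R^{d+5}$ steps, so one of the above events occurs. Together with (4.4), this proves Proposition 4.1. ∎

## 5. One tube and two tubes

It remains to bound $|\mathcal O_N|$. The main input is that level sets of the travel cost are thin.

### 5.1. Step 1: porosity

**Lemma 5.1.** *Assume (G1)–(G3) and let $n$ be large. For every $\lambda\in[\underline a,F]$ and every interval $I$ of length $20w$, the set*
$$\Sigma:=\{z:|z|>\sigma,\ \Gamma_\lambda(z)\in I\}$$
*has at most $n^{d-c}$ points.*

*Proof.* Let $z\in\Sigma$ and $s\in[C_3w,\sigma]$, with $C_3$ large. On a minimizing skeleton for $\Gamma_\lambda(z)$, let $y$ be the last point with $|y-z|\ge s$. Then $|y-z|\le s+\ell$. The part of the skeleton after $y$ has duration at least $s$, and by (3.12) it costs at least $c_0s-w$.

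Let $|y'-y|\le c_1s$, with $c_1$ small. Replace that part by a shortest skeleton from $y$ to $y'$. The duration does not increase, so
$$\Gamma_\lambda(y')\le\Gamma_\lambda(z)-c_0s+w+C(c_1s+\ell)<\Gamma_\lambda(z)-20w.$$
Thus $B(y,c_1s)$ does not meet $\Sigma$.

Fix a large odd integer $b\ge4d/c_1$. Consider a $b$-adic cube of side $4s$, with $s$ in the above range. We claim that one of its $b^d$ subcubes misses $\Sigma$. If the central subcube contains a point $z\in\Sigma$, then the corresponding $y$ lies in the cube, and the subcube containing $y$ lies inside $B(y,c_1s)$. This proves the claim.

There are at least $c\log n$ consecutive admissible scales, and $\Sigma\subset B_n$. Hence $|\Sigma|\le Cn^d(1-b^{-d})^{c\log n}$. ∎

### 5.2. Step 2: ties are unlikely

Let $\mathcal G_n$ be the event that (G1)–(G5) hold.

**Proposition 5.2.** *For large $n$,*
$$\mathbb P\big(\mathcal G_n,\ |\mathcal O_N|\ge3\text{ for some }N\in[n,2n)\big)\le n^{-c},\qquad\max_{N\in[n,2n)}\mathbb P\big(\mathcal G_n,\ |\mathcal O_N|\ge2\big)\le n^{-c}.$$

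*Proof.* Suppose that $z_1,z_2,z_3\in\mathcal O_N$ are distinct, and label them so that $\lambda_{z_1}\le\lambda_{z_2}\le\lambda_{z_3}$. Write $\lambda_{z_2}=\theta\lambda_{z_1}+(1-\theta)\lambda_{z_3}$, where $\theta\in[0,1]$ is a fixed function of the three rates. Taking this combination in (4.1) eliminates $N$:
$$\big|\Gamma_{\lambda_{z_2}}(z_2)-\theta\,\Gamma_{\lambda_{z_1}}(z_1)-(1-\theta)\,\Gamma_{\lambda_{z_3}}(z_3)\big|\le6w.\tag{5.1}$$
By (G4), it suffices to bound the expected number of triples in $\mathcal Z\setminus B_\sigma$ that have mutual distances greater than $\sigma$, have ordered rates at least $\underline a$, and satisfy (5.1) with finite costs.

Modifying $\xi$ in a ball of radius $3\ell$ changes every finite $\Gamma_\lambda(z)$ by at most $C\ell|B_{4\ell}|\le w$. This is because minimizing skeletons can be taken self-avoiding.

Let $\xi'$ be an independent copy of $\xi$. For each fixed triple, we compute the probability in the environment that equals $\xi'(\cdot-z_2)$ on $B(z_2,3\ell)$ and $\xi$ elsewhere. This environment has the original law. In it:

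- the event $\{z_2\in\mathcal Z\}$ and the rate $\lambda':=\lambda_{z_2}$ are functions of $\xi'$ that do not depend on $z_2$;
- the events $\{z_1\in\mathcal Z\}$ and $\{z_3\in\mathcal Z\}$, and the rates $\lambda_{z_1}$ and $\lambda_{z_3}$, are the same as in $\xi$;
- (5.1) implies the same inequality, with $8w$ in place of $6w$, for the costs computed in $\xi$.

Given $\xi,\xi',z_1,z_3$, the last condition places $\Gamma_{\lambda'}(z_2)$, computed in $\xi$, in an interval of length $16w$ that does not depend on $z_2$. If $\xi$ satisfies (G1)–(G3), Lemma 5.1 leaves at most $n^{d-c}$ choices of $z_2$. The three events $\{z_i\in\mathcal Z\}$ are independent. By Proposition 3.2 and Lemma 3.3, the expected number of triples is at most
$$|B_{4n}|^2\,u_J^3\,n^{d-c}+|B_{4n}|^3e^{-cR}\le n^{-c+o(1)}.$$

For the second bound, fix $N$. Two points $z_1,z_2\in\mathcal O_N$ satisfy
$$\big|\Gamma_{\lambda_{z_2}}(z_2)-\Gamma_{\lambda_{z_1}}(z_1)-N(\lambda_{z_2}-\lambda_{z_1})\big|\le6w.$$
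The same argument bounds the expected number of such pairs by $|B_{4n}|u_J^2n^{d-c}+|B_{4n}|^2e^{-cR}$. ∎

### 5.3. Proof of Theorems 1.3 and 1.4

By Proposition 5.2 and Lemma 3.3, we have $\mathcal O_N=\{z_N^{(1)}\}$ with probability tending to one. By the Borel–Cantelli lemma along powers of $2$, almost surely $\mathcal O_N\subset\{z_N^{(1)},z_N^{(2)}\}$ for all large $N$. So Proposition 4.1 gives (1.3), (1.4) and (1.5). The bounds on $\rho_N$ follow from those on $R$ in Section 3.1.

It remains to show that the second tube is needed. Suppose that (1.3) held almost surely, and fix a typical $\xi$. For any event $E$ determined by the first $N$ steps, we can write
$$\mathbf P_{N+1}(E)=\mathbf P_N(E)\,Y/Y',$$
where $Y$ and $Y'$ are averages of the Gibbs factor of the last step. Both $\mathbb E_\omega Y$ and $\mathbb E_\omega(1/Y')$ are bounded by a constant. Taking $E=\mathcal T_N(z_N^{(1)})^c$, we see that $\mathbf P_{N+1}(\mathcal T_N(z_N^{(1)}))\to1$ in $\omega$-probability.

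Consecutive tubes must then intersect, so eventually $|z_{N+1}^{(1)}-z_N^{(1)}|\le\rho_N+\rho_{N+1}$. By (G4), the point $z_N^{(1)}$ is then constant on each interval $[n,2n)$, and it moves by $n^{o(1)}$ between consecutive intervals. Hence $|z_N^{(1)}|\le N^{o(1)}$, which contradicts (1.4). ∎

### 5.4. Proof of Corollary 1.6

The bound $\mathrm{Var}_\omega(\log U_N)\le CN$ follows from (2.2). By Bessel's inequality and (2.1),
$$\mathrm{Var}_\omega(\log U_N)\ge c\sum_{i\le N}\sum_x\big(\mathbb E_\omega\mathbf P_N(S_i=x)\big)^2.$$
Fix a typical $\xi$ and a large $N$. By (1.5) and dominated convergence, for each $i\in[N/2,N]$ the law $\mathbb E_\omega\mathbf P_N(S_i\in\cdot)$ gives mass at least $\frac12$ to the union of two balls of radius $\rho_N$. By the Cauchy–Schwarz inequality, the sum is at least $cN\rho_N^{-d}$. ∎

## 6. The ballistic phase

We prove Theorem 1.5. Let $h\notin\mathcal K$. By (2.6) and monotone convergence, there are $v\in\mathbb Z^d$ and $s\ge|v|$ with $\mathbb E\,g_s(0,v)<h\cdot v$. Put $k=\lfloor N/s\rfloor$. By superadditivity and the law of large numbers, there is $\eta>0$ such that, almost surely for large $N$, some $u\le N$ satisfies
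$$m_u(0,kv)+h\cdot kv\ge uF+4\eta N.$$

Choose $r$ with $\mathbb P(\lambda(B_r)\ge F-\eta)>0$. Almost surely for large $N$, some translate of $B_r$ within distance $\sqrt N$ of $kv$ has growth rate at least $F-\eta$. We spend the remaining time going to this ball and staying there. If too little time remains to reach it, we stay at $kv$. By Lemma 2.2(3) and (2.2), almost surely for large $N$,
$$\log U_N\ge N(F+2\eta).$$

On the other hand, $m_N\le NF$. So by (2.2), almost surely for large $N$, the paths with $|S_N|\le cN$ contribute at most $\exp\big(N(F+c|h|)+o(N)\big)$ to $U_N$. Taking $c=\eta/|h|$ completes the proof. ∎

## Appendix A. Basic estimates on growth rates

**Proof of Lemma 2.1.** Let $X^{(i)}$ be $X$ with the slice $\omega(i,\cdot)$ set to zero. Then $X-X^{(i)}=\log\sum_x\alpha_xe^{\omega(i,x)}$, for a probability vector $\alpha$ that is independent of that slice. By Jensen's inequality, the average of $e^{\pm(X-X^{(i)})}$ over the slice is at most $\mathbb Ee^{|\omega|}$.

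Reveal the slices in order, and let $(\mathcal F_i)$ be the resulting filtration. The $i$-th martingale increment $\Delta$ of $X$ equals that of $X-X^{(i)}$. Hence $\mathbb E[e^{\pm\Delta}\mid\mathcal F_{i-1}]\le(\mathbb Ee^{|\omega|})^2$. Since $e^{b\Delta}\le1+b\Delta+b^2e^{|\Delta|}$ for $|b|\le1$, the first bound follows.

For the second, condition on all variables except $y=\omega(i,x)$. For some $\alpha\in[0,1]$,
$$\frac{\partial X}{\partial y}=\mu(\gamma_i=x)=\frac{\alpha e^y}{1-\alpha+\alpha e^y}\in[\alpha e^{-|y|},\alpha e^{|y|}].$$
With $y'$ an independent copy of $y$, the conditional covariance is $\frac12\mathbb E[(y-y')(X(y)-X(y'))]$. This is at least $c\alpha$, because $\omega$ is not constant. The conditional mean of $\mu(\gamma_i=x)$ is at most $C\alpha$. ∎

**Proof of Lemma 2.2.** (1) Superadditivity follows by concatenating paths. The centered term $\omega(t,y)$ splits off from $\log Z_{0,t}(x,y)$, and the law of the rest is invariant under time reversal. This gives symmetry. Then $2m_t(x,y)\le m_{2t}(x,x)\le2t\lambda$.

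(2) The sequence $\mathbb E_\omega\log\bar Z_t$ is subadditive. By (1) and (2.2), it lies between $\max_xm_t(x,x)$ and $t\lambda+C\sqrt t\log(2|D|^2)$. Each sequence $m_t(x,x)$ is superadditive, so the claim follows from Fekete's lemma.

(3) For $t\ge2s$,
$$Z_{0,t}(x,y)\ge\min_{x'}Z_{0,s}(x,x')\cdot\sum_{x',y'}Z_{s,t-s}(x',y')\cdot\min_{y'}Z_{t-s,t}(y',y).$$
Keeping a single path shows that $\mathbb E_\omega[1/Z_{0,s}(x,x')]\le e^{Cs}$. Also $|D|\le(2s+1)^d$. So the logarithm of each minimum has mean at least $-Cs$, and (2) applies to the middle factor. For $x=y$ and $t<2s$, use the constant path. ∎

**Proof of Lemma 2.3.** There are at most $(2r+1)^{dk}$ skeletons with a given starting point. For a skeleton of finite value, the total weight of its paths is $e^{\text{value}+Y}$, where $Y$ is a sum of $k$ independent centered variables. By (2.1), $\mathbb E_\omega e^{Y/\sqrt r}\le e^{Ck}$. Maximizing over skeletons,
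$$\mathbb E_\omega\exp\big(\max Y/\sqrt r\big)\le e^{Ck\log r}.$$
Jensen's inequality now gives (1), and Markov's inequality gives (3). The first inequality in (2.4) follows from (1) as $k\to\infty$. The second follows from Lemma 2.2(1), since an $r$-step path from $x$ stays in $B(x,r)$. ∎

## Appendix B. Proof of Lemma 3.3

By Proposition 3.2, $|B_{4n}|u_J\le R^{C_0}$ for some integer $C_0\ge1$. The events $\{x\text{ is a }j\text{-trap}\}$ are independent for points at mutual distances greater than $2r_j$. By (3.4), polynomial factors in $n$ are absorbed by $e^{-cR}$.

**(G1).** The probability that $\mathcal Z$ contains $k=R^{C_0+1}$ points at mutual distances greater than $2R$ is at most $R^{C_0k}/k!\le e^{-R}$. Outside this event, $|\mathcal Z|\le k|B_{2R}|$.

**(G2).** Write $r=r_j$ and $r'=r_{j+1}$, and suppose that a sequence violates (G2). Among its points near $j$-traps, select a maximal subset with mutual distances greater than $4r'$. Its size $g$ satisfies $g\ge R$ and $g\ge k/(r|B_{4r'}|)$. Choosing a trap near each selected point, in order, we obtain $j$-traps $y_1,\dots,y_g\in B_{5n}$ at mutual distances greater than $2r'$, with
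$$\sum_i|y_{i+1}-y_i|\le(k+2g)r'\le sg,\qquad s:=r'^{\,d+2}.$$
The number of such sequences is at most
$$|B_{5n}|\,e^g\Big(\sum_{v\in\mathbb Z^d}e^{-|v|/s}\Big)^g\le|B_{5n}|(Cs^d)^g.$$
Each consists of traps with probability at most $r^{-Qg}$. Since $Cs^dr^{-Q}=Cr^{-2}\le e^{-1}$, it remains to sum over $g\ge R$ and $j<J$.

**(G3).** We use the following standard consequence of Talagrand's convex distance inequality [21, Theorem 4.1.1]. Let $X$ be a function of independent coordinates. Suppose that for every $\xi$ there is a set $I(\xi)$ of at most $s$ coordinates such that
$$X(\xi')\le X(\xi)+b\,|\{i\in I(\xi):\xi'(i)\ne\xi(i)\}|\quad\text{for all }\xi'.$$
Then $\mathbb P(|X-\operatorname{med}X|\ge v)\le4\exp(-v^2/(4b^2s))$.

For $X=X(x,y)$, let $I(\xi)$ be the $\bar r$-neighborhood of a minimizing skeleton. Then $s\le C|x-y|$. The skeleton is self-avoiding and each term lies in $[0,C\bar r]$, so we may take $b=C$. By superadditivity and (2.6),
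$$\mathbb EX(x,y)\ge\mathbb E\,g(x,y)\ge\nu(y-x).$$
So (G3) fails for a given pair with probability at most $Ce^{-c|x-y|}$. Now sum over pairs.

**(G4).** A union bound shows that the failure probability is at most
$$|B_\sigma|u_J+|B_{4n}||B_\sigma|u_J^2\le CR^{2C_0-C_2}.$$
Take $C_2=2C_0+1$.

**(G5).** The ball $B_{n/R}$ contains at least $c(n/R^2)^d$ disjoint balls of radius $R$. Each has growth rate at least $a$ with probability at least $p=R^{3d}n^{-d}$. So (G5) fails with probability at most $e^{-cR^d}$. ∎
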